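# The first Cartan invariant of finite groups of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count how often the trivial module occurs in its own projective cover for a finite group of Lie type over $\mathbb F_{p^r}$, in characteristic $p$. For all Chevalley and Steinberg groups this number is a fixed combination of $r$th powers, and its growth rate is the spectral radius of one matrix attached to the first Frobenius kernel.

## 1. Introduction

Let $\mathbf k=\bar{\mathbb F}_p$ and let $G$ be a simple, simply connected algebraic group over $\mathbf k$ with split Frobenius map $F_p$. Fix a graph automorphism $\tau$, possibly trivial. For $q=p^r$ let $G(q)$ be the group of fixed points of $F=\tau F_p^r$.

The simple $\mathbf kG(q)$-modules are the restrictions of the simple $G$-modules $L(\lambda)$ with $q$-restricted highest weight. Write $P(\lambda)$ for their projective covers and $c_{\lambda\mu}=[P(\lambda):L(\mu)]$ for the Cartan invariants. We are interested in the sequence of *first Cartan invariants*
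$$c_r:=[P(0):L(0)],\qquad r\ge 1.$$

This sequence has been computed one family at a time. The group $SL_2$ is classical. Chastkofsky and Feit [CF1, CF2] treated $SL_3$, $SU_3$, $Sp_4$ and the Suzuki groups for $p=2$. Further cases of small rank are due to Cheng [Che], Sun, Ye and others; see [Hu, Chapter 11]. The closed formulas found in this way are signed sums of $r$th powers.

For fixed $r$ and large $p$ there is the theory of generic Cartan invariants [Ch2]. For fixed $p$ and general $G$, however, we know of no earlier result giving either the shape of $c_r$ or its rate of growth. We determine both.

### 1A. The growth rate

Let $X\supset X^+\supset X_r$ be the sets of weights, dominant weights and $p^r$-restricted weights. Let $W$ be the Weyl group, $w_0$ its longest element, $\rho$ the half sum of the positive roots and $h$ the Coxeter number. Put
$$\Pi=\operatorname{conv}(W\rho),\qquad \Omega=X\cap 2\Pi .$$
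The finite set $\Omega$ depends only on the root system.

Let $G_1$ be the first Frobenius kernel and $T$ a maximal torus. We write $\hat L(\mu)$ and $\hat Z(\mu)$ for the simple and the baby Verma $G_1T$-module of highest weight $\mu$, and $\hat Q(\mu)$ for the projective cover of $\hat L(\mu)$. For $a\in X_1$ and $z\in X$ set
$$\psi_a(z)=[\hat Z((p-1)\rho+z):\hat L(a)],\qquad \gamma_a(z)=\sum_{x\in X}\psi_a(x)\psi_a(x+z),$$
and define the nonnegative integer matrix
$$K_a=\big(\gamma_a(px-y)\big)_{x,y\in\Omega}.$$
Finally, let
$$\beta:=\text{the spectral radius of }K_0,\qquad d:=\dim\hat Q(0).$$
Neither number depends on $r$ or $\tau$.

### 1B. The main theorem

**Main Theorem 1.1.** *Fix $G$, $p$ and $\tau$.*

*(a) There are finitely many algebraic integers $n_i,\beta_i$ such that*
$$c_r=\sum_i n_i\beta_i^{\,r}\qquad\text{for all }r\ge1.$$
*If $\tau^2=1$, then the $n_i$ are integers.*

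*(b) There are $0<\theta<\beta$ and a periodic function $\kappa$ with values in the positive integers such that*
$$c_r=\kappa(r)\,\beta^r+O(\theta^r).$$

*(c) If $p>4(h-1)$, then $\kappa=1$. For $p$ sufficiently large, $\beta$ depends only on the root system.*

*(d) For every $p$ we have $\dim P(0)=d^r+O(\eta^r)$ with $0<\eta<d$.*

Thus $c_r$ has the order of magnitude of $q^{\log_p\beta}$.

**Example 1.2.** For $SL_3(q)$ and $SU_3(q)$ with $p\ge 11$ we get $c_r\sim(9+\sqrt{33})^r$; see Section 7. No positive power of $9+\sqrt{33}$ is rational. So the exponent $\log_p\beta$ is transcendental, by the Gelfond–Schneider theorem.

Part (a) is a special case of a formula for the whole Cartan matrix, Theorem 3.3. Part (b) rests on an estimate that is uniform in all parameters. To state it, write $\lambda\in X_r$ as $\sum_{i<r}p^i\lambda_i$ with *digits* $\lambda_i\in X_1$, and put
$$g_\lambda=(K_{\lambda_{r-1}}\cdots K_{\lambda_0})_{0,0}.$$

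**Theorem 1.3.** *There is a constant $C$, depending only on the root system, such that*
$$C^{-1}g_\lambda\le c_{\lambda\lambda}\le Cg_\lambda$$
*for all $p$, $r$, $\tau$ and $\lambda\in X_r$. The $r$th root of the largest Cartan invariant of $G(p^r)$ converges to the joint spectral radius of the matrices $K_a$.*

**Remark 1.4.** The center of $G(q)$ has order prime to $p$. Hence Main Theorem 1.1 also holds for the central quotients of $G(q)$.

### 1C. Proof outline of Main Theorem 1.1

The characters of the projective $G_rT$-modules factor over the digits. On $G(q)$ they decompose according to a unitriangular matrix $B$, given by the formula of Chastkofsky and Jantzen [Ch1, Ja1]. Its entries count closed walks of length $r$. Counting such walks is also how the cases of small rank were solved.

Three observations replace the case by case analysis.

1. The nilpotency degree of $B-1$ is bounded independently of $r$. So $B^{-1}$ is a fixed polynomial in $B$, and $c_r$ is a fixed integer combination of traces of $r$th powers of nonnegative matrices (Section 3).
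2. The matrix $B$ is dominated by tensoring with one module of bounded dimension. This controls the cancellation between these traces (Section 4).
3. Perron–Frobenius theory forces the leading coefficient to be an integer. An estimate up to constants then becomes an asymptotic formula (Section 5).

Matrices such as $K_a$ are the transition matrices of wavelet theory [La]. The argument in Section 6 adapts the magic words of symbolic dynamics [LM, Section 9.1].

### 1D. Odds and ends

(i) For $p\le4(h-1)$ we do not determine $\kappa$ in general. It equals $1$ whenever $\beta$ is a simple eigenvalue of $K_0$ and all other eigenvalues are smaller in absolute value.

(ii) Evaluating $\beta$ requires the character of $\hat Q(0)$, which is not known in closed form for all $p$. The proofs do not need its value, nor a $G$-structure on $\hat Q(0)$.

(iii) We do not treat the Suzuki and Ree groups.

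## 2. Digits

In this section we work with formal characters only. We use the standard theory of $G$- and $G_1T$-modules from [Ja2, Chapters II.3, II.9 and II.11].

### 2A. The character ring

Let $R=\mathbb Z[X]^W$. It has two bases indexed by $\nu\in X^+$: the characters $L_\nu$ of the simple modules and the orbit sums $s_\nu$. We write $f\mapsto f^{(i)}$, $f\mapsto\bar f$ and $\mathcal A$ for the maps
$$e^z\mapsto e^{p^iz},\qquad e^z\mapsto e^{-z},\qquad \sum_z f(z)e^z\mapsto\sum_z f(pz)e^z .$$
An element of $R$ also denotes the operator of multiplication by it. We let $\tau$ act on $X$ in such a way that $F^*L(\nu)=L(q\tau\nu)$. Then $\tau$ permutes both bases.

Write $\mu\preceq\nu$ if $\nu-\mu$ is a nonnegative real combination of simple roots. Dominant weights are $\succeq0$, and a dominant weight $\nu$ lies in $m\Pi$ if and only if $\nu\preceq m\rho$.

Let $R_m\subset R$ consist of the elements supported in $m\Pi$. Both bases of $R$ restrict to bases of $R_m$, and $R_mR_n\subset R_{m+n}$.

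By Steinberg's tensor product theorem, every $f\in R$ is uniquely of the form
$$f=\sum_{a\in X_1}L_a\cdot(\pi_af)^{(1)},\qquad \pi_af\in R.$$
Since $\pi_aL_{b+p\nu}=\delta_{ab}L_\nu$ for $b\in X_1$, we have
$$\pi_a(fg^{(1)})=\pi_a(f)\,g,\qquad \pi_a(R_m)\subset R_{m/p}.\tag{2.1}$$
Put $\mathrm{St}=L_{(p-1)\rho}$, $\psi_a=\sum_z\psi_a(z)e^z$ and $Q_a=\mathrm{St}\cdot\psi_a$.

**Lemma 2.1.** *Let $a\in X_1$.*

*(a) We have $Q_a=\operatorname{ch}\hat Q(a)$ and $\psi_a\in R_{p-1}$. Moreover, $\psi_{(p-1)\rho}=1$ and $\psi_0(\pm(p-1)\rho)=1$.*

*(b) For $g\in R$ we have $\pi_a(\mathrm{St}\cdot g)=\mathcal A(\bar\psi_ag)$.*

*(c) We have $\pi_a=\pi_{(p-1)\rho}\circ\bar\psi_a$.*

*Proof.* (a). The character of $\hat Z((p-1)\rho+z)$ is $\mathrm{St}\cdot e^z$. So $Q_a=\operatorname{ch}\hat Q(a)$ by Brauer–Humphreys reciprocity [Ja2, II.11.4]. This character is $W$-invariant [Ja2, II.11.7], hence so is $\psi_a$.

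Let $z$ be dominant with $\psi_a(z)\neq0$. Then $\psi_a(w_0z)\ne0$, so $a-w_0z$ is a weight of $\mathrm{St}$. Applying $-w_0$ gives
$$z\preceq(p-1)\rho+w_0a\preceq(p-1)\rho.$$
Thus $\psi_a\in R_{p-1}$. For $a=(p-1)\rho$ the first inequality forces $z=0$. The two remaining claims follow from $[\hat Z(\mu):\hat L(\mu)]=1$ and $W$-invariance.

(b). The characters $\operatorname{ch}\hat L(a+p\nu)=L_ae^{p\nu}$, for $a\in X_1$ and $\nu\in X$, are linearly independent. The one indexed by $(a,\nu)$ has coefficient $\psi_a(z-p\nu)$ in $\mathrm{St}\cdot e^z$. Hence the coefficient of $e^\nu$ in $\pi_a(\mathrm{St}\cdot g)$ is $\sum_zg(z)\psi_a(z-p\nu)$, as claimed.

(c). By (a) and (b), the two maps agree on the ideal $\mathrm{St}\cdot R$. The domain $R$ is finite over $R^{(1)}$, so this ideal contains some $g^{(1)}\neq0$. Apply both maps to $fg^{(1)}$, use (2.1), and cancel $g$. $\square$

For $\lambda\in X_r$ we define
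$$\pi_\lambda=\pi_{\lambda_{r-1}}\cdots\pi_{\lambda_0},\qquad \psi_\lambda=\prod_{i<r}\psi_{\lambda_i}^{(i)},\qquad Q_\lambda=\prod_{i<r}Q_{\lambda_i}^{(i)}.$$
Here $r$ is always understood, also for $\lambda=0$. With $\sigma=(q-1)\rho$, Lemma 2.1 and (2.1) give
$$Q_\lambda=L_\sigma\psi_\lambda,\qquad \pi_\lambda=\pi_\sigma\circ\bar\psi_\lambda.\tag{2.2}$$

### 2B. Traces

Call an additive operator $S$ on $R$ *contracting* if there is an $n$ with $S(R_m)\subset R_{m/p+n}$ for all $m$. Only finitely many of its diagonal entries in the basis $(L_\nu)$ are nonzero. Their sum $\operatorname{tr}S$ is the trace of $S$ on $R_m$ for all large $m$.

For $g\in R_n$ the operators $gS$ and $Sg$ are again contracting. They have the same trace: for large $m$, regard $S$ and $g$ as maps $R_{m+n}\to R_m$ and $R_m\to R_{m+n}$.

For $a,b\in X_1$ define the *digit operators*
$$A_{ab}=\pi_a\circ L_b,\qquad C_{ab}=\pi_a\circ Q_b=\mathcal A\circ(\bar\psi_a\psi_b).$$
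The first has nonnegative entries in the basis $(L_\nu)$, and the second has nonnegative entries in the basis $(s_\nu)$. By (2.1) and the tensor product theorem,
$$\pi_\lambda L_\mu=A_{\lambda_{r-1}\mu_{r-1}}\cdots A_{\lambda_0\mu_0},\qquad \pi_\lambda Q_\mu=C_{\lambda_{r-1}\mu_{r-1}}\cdots C_{\lambda_0\mu_0}.\tag{2.3}$$

Since $L_b,Q_b\in R_{2(p-1)}$, each digit operator maps $R_m$ into $R_{2+(m-2)/p}$. So the operators (2.3) preserve
$$U:=R_2,$$
and their diagonal entries outside $U$ vanish. The same holds after composing with $\tau^{-1}$. All these traces may therefore be computed on $U$.

## 3. A formula for the Cartan matrix

We now pass to the finite group and express all its Cartan invariants through the digit operators.

### 3A. Restriction to $G(q)$

Fix an embedding $\mathbf k^\times\to\mathbb C^\times$. Every $f\in R$ then defines a virtual Brauer character of $G(q)$, with complex conjugate $\bar f$. Let $\Phi_\lambda$ be the Brauer character of $P(\lambda)$, and put
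$$\langle f,g\rangle=\frac1{|G(q)|}\sum_{x\ p\text{-regular}}f(x)\overline{g(x)}.$$
For $\lambda,\mu\in X_r$ we have $\langle L_\mu,\Phi_\lambda\rangle=\delta_{\lambda\mu}$ and $\langle\Phi_\lambda,\Phi_\mu\rangle=c_{\lambda\mu}$. Also $\Phi_\sigma=L_\sigma$, since the Steinberg module is projective.

Let $\operatorname{ht}\nu$ be the pairing of $\nu$ with the sum of the positive coroots, and put $H=\operatorname{ht}\rho$. The height is $\tau$-invariant and is a positive integer on $X^+\setminus\{0\}$.

The next statement is the formula of Chastkofsky and Jantzen, written as a trace. We include a proof.

**Proposition 3.1.** *For $f\in R$ and $\lambda\in X_r$ we have $\langle f,Q_\lambda\rangle=\operatorname{tr}(\tau^{-1}\pi_\lambda f)$.*

*Proof.* By (2.2), replacing $f$ by $f\bar\psi_\lambda$ reduces us to $\lambda=\sigma$.

Let $J$ be the ideal generated by the elements $(\tau g)^{(r)}-g$ for $g\in R$. The left side vanishes for $f\in J$, because $(\tau g)^{(r)}=F^*g$. So does the right side: for $S=\tau^{-1}\pi_\sigma f$ we have $S\circ(\tau g)^{(r)}=gS$, and $\operatorname{tr}(gS)=\operatorname{tr}(Sg)$.

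For $\mu\in X_r$ and $0\neq\nu\in X^+$ we have $L_{\mu+q\nu}\equiv L_\mu L_{\tau^{-1}\nu}$ modulo $J$. The right side involves only weights of smaller height. By induction, $R/J$ is spanned by the $L_\mu$ with $\mu\in X_r$.

For $f=L_\mu$ the left side is $\delta_{\mu\sigma}$. The right side is
$$\sum_{\nu\in X^+}[L(\mu)\otimes L(\nu):L(\sigma+q\tau\nu)]_G .$$
A nonzero term requires $\operatorname{ht}\sigma+(q-1)\operatorname{ht}\nu\le\operatorname{ht}\mu$. This forces $\nu=0$ and $\mu=\sigma$, so this side is $\delta_{\mu\sigma}$ as well. $\square$

Define matrices indexed by $X_r$:
$$B_{\lambda\mu}=\langle L_\mu,Q_\lambda\rangle,\qquad \hat{\mathbf C}_{\lambda\mu}=\langle Q_\mu,Q_\lambda\rangle,\qquad \mathbf C_{\lambda\mu}=c_{\lambda\mu}.$$
By Proposition 3.1 and Section 2B,
$$B_{\lambda\mu}=\sum_{\nu\in X^+\cap\Omega}[L(\mu)\otimes L(\nu):L(\lambda+q\tau\nu)]_G.\tag{3.1}$$
On $G(q)$ we have $Q_\lambda=\sum_\mu B_{\lambda\mu}\Phi_\mu$, and therefore
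$$\hat{\mathbf C}=B\,\mathbf C\,B^{t}.\tag{3.2}$$

**Lemma 3.2.** *The matrix $B-1$ is nonnegative, and*
$$B^{-1}=\sum_{i=0}^Hk_iB^i,\qquad k_i=(-1)^i\binom{H+1}{i+1}.$$

*Proof.* The term $\nu=0$ of (3.1) is $\delta_{\lambda\mu}$. Any other nonzero term requires $\operatorname{ht}\mu-\operatorname{ht}\lambda\ge q-1$. Heights on $X_r$ lie between $0$ and $(q-1)H$, so $(B-1)^{H+1}=0$. Now expand $B^{-1}=\sum_{j=0}^H(1-B)^j$. $\square$

### 3B. The formula

For $0\le i,j\le H$ and $a,b\in X_1$ define an operator on $U^{\otimes(i+j+1)}$ by
$$M^{ij}_{ab}=\sum A_{a_0a_1}\otimes\cdots\otimes A_{a_{i-1}a_i}\otimes C_{a_ib_j}\otimes A_{b_{j-1}b_j}\otimes\cdots\otimes A_{b_0b_1}.$$
Here $a_0=a$ and $b_0=b$, and the sum runs over $a_1,\dots,a_i,b_1,\dots,b_j\in X_1$. These operators depend only on $G$ and $p$.

We use the basis $(s_\nu)$ in the factor carrying $C$ and the basis $(L_\nu)$ in all other factors. Then $M^{ij}_{ab}$ is a nonnegative integer matrix. The operator $\Theta$, acting as $\tau^{-1}$ on every factor, is a permutation matrix.

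**Theorem 3.3.** *For all $r\ge1$ and $\lambda,\mu\in X_r$ we have*
$$c_{\lambda\mu}=\sum_{i,j=0}^Hk_ik_j\operatorname{tr}\big(\Theta\, M^{ij}_{\lambda_{r-1}\mu_{r-1}}\cdots M^{ij}_{\lambda_0\mu_0}\big).$$

*Proof.* By (3.2) and Lemma 3.2,
$$\mathbf C=\sum_{i,j}k_ik_j\,B^i\hat{\mathbf C}(B^t)^j.$$
An entry of $B^i\hat{\mathbf C}(B^t)^j$ is a sum, over $i+j$ intermediate weights in $X_r$, of products of $i+j+1$ matrix entries. By Proposition 3.1 and (2.3), each of these entries is the trace on $U$ of $\tau^{-1}$ times a product of $r$ digit operators.

A product of traces is the trace of a tensor product. Summing over a weight in $X_r$ means summing independently over its digits. Hence
$$\big(B^i\hat{\mathbf C}(B^t)^j\big)_{\lambda\mu}=\operatorname{tr}\big(\Theta\, M^{ij}_{\lambda_{r-1}\mu_{r-1}}\cdots M^{ij}_{\lambda_0\mu_0}\big),\tag{3.3}$$
and the theorem follows. $\square$

Put $M_{ij}=M^{ij}_{00}$. Conjugation by $\tau$ sends $A_{ab}$ to $A_{\tau a,\tau b}$ and $C_{ab}$ to $C_{\tau a,\tau b}$. So $M_{ij}$ commutes with $\Theta$, and
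$$c_r=\sum_{i,j}k_ik_j\operatorname{tr}(\Theta M_{ij}^r).\tag{3.4}$$

## 4. The order of magnitude

The sum (3.4) has signs. In this section we show that each of its terms is at most a constant multiple of the total.

### 4A. Domination

Let
$$E=\bigoplus_{\nu\in X^+\cap\Omega}L(\nu)\otimes L(\nu)^*,\qquad e=\dim E.$$
By Weyl's dimension formula, $e$ is bounded in terms of the root system. We also write $E$ for the Brauer character of this module. It is real, and $|E(x)|\le e$ for all $x$.

**Lemma 4.1.** *For $\lambda\in X_r$ and $i,j\ge0$ we have*
$$c_{\lambda\lambda}\le\big(B^i\hat{\mathbf C}(B^t)^j\big)_{\lambda\lambda}\le e^{i+j+2}c_{\lambda\lambda}.$$
*For the vector $\mathbf d=(Q_\mu(1))_{\mu\in X_r}$ we have*
$$\dim P(\lambda)\le(B^i\mathbf d)_\lambda\le e^{i+1}\dim P(\lambda).$$

*Proof.* Put $D_{\lambda\mu}=[L(\mu)\otimes E:L(\lambda)]_{G(q)}$. Since $D_{\lambda\mu}=\langle L_\mu,E\Phi_\lambda\rangle$, we have
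$$E^i\Phi_\lambda=\sum_\mu(D^i)_{\lambda\mu}\Phi_\mu.$$

We claim that $B\le D$ entrywise. A $G$-composition factor $L(\lambda+q\tau\nu)$ of $L(\mu)\otimes L(\nu)$ restricts to the $G(q)$-module $L(\lambda)\otimes L(\nu)$. After tensoring with $L(\nu)^*$, this section contains a copy of $L(\lambda)$. Summing over $\nu$ in (3.1) proves the claim.

Thus $1\le B\le D$ entrywise. By (3.2) and the nonnegativity of $\mathbf C$,
$$c_{\lambda\lambda}\le\big(B^{i+1}\mathbf C(B^t)^{j+1}\big)_{\lambda\lambda}\le\langle E^{i+1}\Phi_\lambda,E^{j+1}\Phi_\lambda\rangle\le e^{i+j+2}\langle\Phi_\lambda,\Phi_\lambda\rangle.$$
For the second statement use $\mathbf d=B\cdot(\dim P(\mu))_\mu$, and evaluate $E^{i+1}\Phi_\lambda$ at the identity. $\square$

### 4B. The transition matrices

The matrix $K_a$ represents $\mathcal A\circ(\bar\psi_a\psi_a)$ on the span of the $e^y$ with $y\in\Omega$. This span is stable, and $C_{aa}$ on $U$ is the restriction of $K_a$ to the $W$-invariants.

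Let $\gamma_\lambda(z)$ denote the coefficients of $\bar\psi_\lambda\psi_\lambda$. Since $\mathcal A(fg^{(1)})=\mathcal A(f)g$, the Cauchy–Schwarz inequality gives
$$(K_{\lambda_{r-1}}\cdots K_{\lambda_0})_{xy}=\gamma_\lambda(qx-y)\le\gamma_\lambda(0)=g_\lambda.\tag{4.1}$$

*Proof of Theorem 1.3.* Compute $\hat{\mathbf C}_{\lambda\lambda}=\operatorname{tr}(\tau^{-1}\pi_\lambda Q_\lambda)$ in the basis $(s_\nu)$ of $U$. The result is
$$\sum_{\nu\in X^+\cap\Omega}\ \sum_{y\in W\nu}\gamma_\lambda(q\tau\nu-y).$$
This sum has $|\Omega|$ terms. All lie between $0$ and $g_\lambda$, and one equals $g_\lambda$. With Lemma 4.1 we get
$$e^{-2}g_\lambda\le c_{\lambda\lambda}\le|\Omega|\,g_\lambda.\tag{4.2}$$

The Cartan matrix is positive definite, so its largest entry is on the diagonal. By (4.1), $\max_\lambda g_\lambda$ is the largest entry of any product of $r$ matrices $K_a$. Its $r$th root converges to their joint spectral radius. $\square$

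**Corollary 4.2.** *The sequences $c_r/\beta^r$ and $(K_0^r)_{00}/\beta^r$ are bounded away from $0$ and $\infty$. Every $M_{ij}$ has spectral radius at most $\beta$.*

*Proof.* By (4.1), $(K_0^r)_{00}$ is the largest entry of $K_0^r$. So $\beta^r\le|\Omega|(K_0^r)_{00}$. Conversely, $(K_0^r)_{00}\le\operatorname{tr}K_0^r\le|\Omega|\beta^r$. Now use (4.2).

The matrices $M_{ij}$ do not depend on $\tau$, so for the last claim we may take $\tau=1$. Then (3.3) and Lemma 4.1 give $\operatorname{tr}M_{ij}^r=O(\beta^r)$. The spectral radius of a nonnegative matrix $M$ is $\limsup_r(\operatorname{tr}M^r)^{1/r}$. $\square$

## 5. The main theorem

We now prove Main Theorem 1.1, except for the statements about large primes.

### 5A. A Perron–Frobenius lemma

**Lemma 5.1.** *Let $M$ be a nonnegative matrix of spectral radius at most $b>0$, and let $\Theta$ be a permutation matrix commuting with $M$. Then*
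$$\operatorname{tr}(\Theta M^r)=\kappa_M(r)b^r+O(\theta^r)$$
*for some $0<\theta<b$ and some periodic function $\kappa_M$ with values in $\mathbb Z_{\ge0}$.*

*Proof.* Regard $\Theta$ as an automorphism of the directed graph of $M$. A nonzero diagonal entry of $\Theta M^r$ gives a walk between a vertex and its image under $\Theta$. Applying the powers of $\Theta$ to this walk produces a closed walk. So only the $\Theta$-stable strongly connected components contribute to the trace. Components of spectral radius less than $b$ contribute to the error term. We may thus assume that $M$ is irreducible with spectral radius $b$.

Let $v$ be the positive eigenvector of $M$, and let $v_1,\dots,v_t$ be its restrictions to the cyclic classes. By the Perron–Frobenius theorem, the $v_i$ span the sum of the generalized eigenspaces for the eigenvalues of absolute value $b$. Moreover, $b^{-1}M$ permutes the $v_i$ cyclically.

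The matrix $\Theta$ fixes $v$, by uniqueness, and permutes the cyclic classes. So it also permutes the $v_i$. The trace of $\Theta M^r$ on their span is therefore $b^r$ times the number of fixed points of a permutation that depends periodically on $r$. The other eigenvalues give the error term. $\square$

### 5B. Conclusion

*Proof of Main Theorem 1.1(a), (b) and (d).*

(a). Decompose (3.4) along the generalized eigenspaces of the $M_{ij}$. An eigenvalue $\xi$ contributes $\xi^r$ times the trace of $\Theta$ on its generalized eigenspace. Both $\xi$ and this trace are algebraic integers, and the trace is an integer if $\Theta^2=1$.

(b). By Corollary 4.2, Lemma 5.1 applies to every term of (3.4) with $b=\beta$. Hence $c_r=\kappa(r)\beta^r+O(\theta^r)$, where $\kappa=\sum k_ik_j\kappa_{M_{ij}}$ is periodic and integer valued. Since $c_r/\beta^r$ is bounded away from $0$, all values of $\kappa$ are positive.

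(d). Put $d_a=\dim\hat Q(a)$, so that $Q_\mu(1)=\prod_id_{\mu_i}$. The argument for (3.3) gives $(B^i\mathbf d)_0=\operatorname{tr}(\Theta N_i^r)$, where
$$N_i=\sum_{a_1,\dots,a_i\in X_1}d_{a_i}\,A_{0a_1}\otimes\cdots\otimes A_{a_{i-1}a_i},$$
and $N_0$ is the scalar $d$. These matrices are nonnegative and commute with $\Theta$. By Lemma 3.2,
$$\dim P(0)=\sum_{i=0}^Hk_i\operatorname{tr}(\Theta N_i^r).$$

Lemma 4.1 gives $e^{-1}d^r\le\dim P(0)\le d^r$ and $\operatorname{tr}(\Theta N_i^r)\le e^{i+1}d^r$. Taking $\tau=1$ shows that each $N_i$ has spectral radius at most $d$.

By Lemma 5.1, $\dim P(0)=\kappa'(r)d^r+O(\eta^r)$ with $\kappa'$ periodic and integer valued. The bounds just stated give $e^{-1}\le\kappa'\le1$. So $\kappa'=1$. $\square$

The same integrality gives the criterion from Section 1D.

**Proposition 5.2.** *Suppose that $\beta$ is an algebraically simple eigenvalue of $K_0$ and that all other eigenvalues have smaller absolute value. Then $\kappa=1$.*

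*Proof.* The operator $C_{00}$ on $U$ is a restriction of $K_0$ and commutes with $\tau$. So Lemma 4.1 gives
$$c_r\le\hat{\mathbf C}_{00}=\operatorname{tr}(\tau^{-1}C_{00}^r)\le(1+o(1))\beta^r.$$
Thus $\kappa\le1$, and $\kappa$ is a positive integer. $\square$

## 6. Large primes

In this section $p>4(h-1)$. We verify the hypothesis of Proposition 5.2.

### 6A. Splitting the digits

Every element of $\Pi$ pairs with every coroot to a number of absolute value at most $h-1$. Hence
$$4\Pi\cap pX=\{0\}.\tag{6.1}$$

By the linkage principle for $G_1T$ [Ja2, Chapter II.9], every $z$ with $\psi_0(z)\ne0$ has the form $z=w\rho+p\nu$ with $w\in W$ and $\nu\in X$. By (6.1), the pair $(w,\nu)$ is unique. Since $z\in(p-1)\Pi$, we have $\nu\in\Pi$.

Put $n(w,\nu)=\psi_0(w\rho+p\nu)$. By Lemma 2.1(a),
$$n(w_0,\rho)=n(1,-\rho)=1.\tag{6.2}$$

Let $y\in\Omega$ and suppose that $px-y=(w\rho+p\nu)-(w'\rho+p\nu')$. Then
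$$p(x-\nu+\nu')=y+w\rho-w'\rho\in4\Pi,$$
so both sides vanish. Therefore
$$(K_0)_{xy}=\sum_{\substack{\nu-\nu'=x\\ w'\rho-w\rho=y}}n(w,\nu)\,n(w',\nu').\tag{6.3}$$

### 6B. The dominant eigenvalue

**Proposition 6.1.** *Deleting the row and the column $0$ from $K_0$ gives a matrix $K'$ of spectral radius less than $\beta$.*

*Proof.* A *word* of length $r$ is a sequence $u=((u_1,\nu_1),\dots,(u_r,\nu_r))$ in $W\times(X\cap\Pi)$. Its *weight* is $\prod_in(u_i,\nu_i)$, and its *reading* is
$$(\nu_1+u_2\rho,\ \dots,\ \nu_{r-1}+u_r\rho).$$
Let $m(\delta)$ be the total weight of the words with reading $\delta$.

Two words $u,u'$ with the same reading define a walk in $\Omega$, with vertices $x_0=u_1'\rho-u_1\rho$ and $x_i=\nu_i-\nu_i'$ for $1\le i\le r$. By (6.3), the sum of all entries of $K_0^r$ is
$$T_r=\sum_\delta m(\delta)^2,$$
where $\delta$ runs over the readings of words of length $r$. By (4.1) and Corollary 4.2, $T_r/\beta^r$ is bounded away from $0$ and $\infty$.

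Let $S_r$ be the same sum, restricted to readings in which $2\rho$ does not occur. The point $\rho$ is a vertex of $\Pi$. So $\nu_i+u_{i+1}\rho=2\rho$ forces $\nu_i=\rho$. If the common reading of $u$ and $u'$ has $2\rho$ in position $i$, then $x_i=0$. Thus all entries of $(K')^r$ are at most $S_r$. It suffices to prove that $\sum_kS_k\beta^{-k}$ converges.

Take a reading $\delta'$ of words of length $k$ in which $2\rho$ does not occur, and any reading $\delta''$ of words of length $l$. Choose $\nu^*$ such that the words with reading $\delta'$ and $\nu_k=\nu^*$ have total weight at least $m(\delta')/|\Omega|$. Choose $w^*$ such that the words with reading $\delta''$ and $u_1=w^*$ have total weight at least $m(\delta'')/|W|$.

Join such words by inserting the two letters $(w_0,\rho)$ and $(1,-\rho)$ between them. The resulting words all have the reading
$$\delta=(\delta',\ \nu^*-\rho,\ 2\rho,\ w^*\rho-\rho,\ \delta'').$$
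By (6.2), $m(\delta)\ge m(\delta')m(\delta'')/(|\Omega||W|)$.

Since $\nu^*\in\Pi$, the first occurrence of $2\rho$ in $\delta$ is in position $k+1$. So $\delta$ determines $k$, $\delta'$ and $\delta''$. It follows that
$$T_r\ge(|\Omega||W|)^{-2}\sum_{k=1}^{r-3}S_k\,T_{r-2-k}.$$
Dividing by $\beta^r$ shows that the partial sums of $\sum_kS_k\beta^{-k}$ are bounded. $\square$

*Proof of Main Theorem 1.1(c).* By Proposition 6.1, the only strongly connected component of $K_0$ with spectral radius $\beta$ is the one containing $0$. It is aperiodic, because $(K_0)_{00}>0$. So the Perron–Frobenius theorem and Proposition 5.2 give $\kappa=1$.

Finally,
$$n(w,\nu)=[\hat Z(w\rho-\rho+p(\nu+\rho)):\hat L(0)].$$
Andersen, Jantzen and Soergel [AJS] proved that these multiplicities do not depend on $p$ once $p$ exceeds a bound depending on the root system. By (6.3), the same is then true of $K_0$, and hence of $\beta$. $\square$

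## 7. Numerical data

By Corollary 4.2, $\beta$ is the growth rate of the constant term of $C_{00}^r(1)$. It can therefore be read off from any $C_{00}$-stable subspace containing $1$. In each example below such a subspace has dimension at most two. The inputs $\psi_0$ are the known projective characters in types $A_1$ and $A_2$, see [Hu].

**Example 7.1.** For $SL_2$ we have $\psi_0=s_{(p-1)\rho}$, and $C_{00}(1)=2+s_{2\rho}$ or a variant with no further effect on the constant term is not needed here: the $2^r$ monomials of $\prod_{i<r}\psi_0^{(i)}$ are distinct, so $(K_0^r)_{00}=2^r$ and $\beta=2$. This agrees with the classical value $c_r=2^r$ for $p\ne3$.

**Example 7.2.** For $SL_3$ and $p\ge11$ we have $\psi_0=s_{(p-1)\rho}+s_\rho$. The span of $1$ and $s_\rho$ is stable, and (6.3) gives the matrix
$$\begin{pmatrix}12&12\\2&6\end{pmatrix}.$$
Its characteristic polynomial is $x^2-18x+48$, so $\beta=9+\sqrt{33}\approx14.74$. Also $d=12p^3$.

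**Example 7.3.** For $SL_3$ and $p=2$ we have $\psi_0=s_\rho$. The same span is stable, now with matrix
$$\begin{pmatrix}6&12\\1&6\end{pmatrix},$$
so $\beta=6+2\sqrt3\approx9.46$. A Sylow $2$-subgroup of $SL_3(2^r)$ has order $8^r$. Thus $c_r$ exceeds this order by an exponentially growing factor; compare [CF2].
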